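\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Virasoro fusion rules at all central charges]{Fusion rules of Virasoro vertex operator algebras at all central charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the tensor product of any two irreducible $C_1$-cofinite modules for the universal Virasoro vertex operator algebra of central charge $13-6t-6t^{-1}$, for every nonzero rational $t$. Since the answer for irrational $t$ is known, this settles all central charges. The main tool is an inequality for the growth of characters. We also prove the conjecture of McRae and Sopin that the category $\cO^0_{c_{p,q}}$ has enough projective objects, and its analogue for negative $t$.

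\medskip
\noindent 2020 MR Subject Classification: 17B69, 17B68, 18M15
\end{abstract}

\maketitle

\section{Introduction}

Once the irreducible representations of a group or a Lie algebra are known, one asks how their tensor products decompose. For irreducible modules $W_1,W_2$ of a vertex operator algebra this question has two levels.
\begin{enumerate}
\item Compute the fusion rule $\cN^{W_3}_{W_1,W_2}$, the dimension of the space of intertwining operators, for each irreducible $W_3$.
\item Determine the module $W_1\bt W_2$ which represents all intertwining operators.
\end{enumerate}
In a semisimple category the two problems coincide. In general the first one only gives the head of $W_1\bt W_2$.

Let $V_c$ be the universal Virasoro vertex operator algebra of central charge $c=13-6t-6t^{-1}$. The first problem was treated by Wang \cite{w} for the minimal models, by Milas \cite{mi} for $t=1$, by Lin \cite{lin} for positive integers $t$, by I.~Frenkel and M.~Zhu \cite{fz2} for irrational $t$, and by Orosz Hunziker \cite{oh} for $t=-1$. The second problem is posed in the tensor category $\cO_c$ of $C_1$-cofinite modules constructed in \cite{cjory}. It has been solved for irrational $t$ \cite{cjory}, for positive integers $t$ (see \cite{my1}) and for $t=-1$ \cite{my2}. Two families remain.

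The first is $t=q/p$ with $p,q\geq2$, where $V_c$ is not simple. Here fusion products were predicted in \cite{ef,rp}. McRae and Sopin computed the products of irreducible modules with the two fundamental Kac modules \cite{ms1}, and the products within one series of irreducible modules \cite{ms2}. In \cite{ms2} they also defined a subcategory $\cO_c^0$ and conjectured that it has enough projective objects. Related results for the triplet algebras are due to Nakano \cite{nak}. The second family is that of negative rational $t\neq-1$. Here McRae found a subcategory of $\mathfrak{sl}_2$-type when $t$ is an integer \cite{m1}, and recently proved that $\cO_c$ is rigid \cite{m2}.

In this paper we solve both problems for all rational $t=\pm q/p$. Apart from the modules of the minimal model, the irreducible objects of $\cO_c$ can be labelled $X_{a,b,n}$ with $1\leq a\leq p$, $1\leq b\leq q$ and $n\geq1$. We prove that
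$$X_{a,b,n}\bt X_{a',b',n'}\cong\bigoplus_{i\in B^p_{a,a'}}\ \bigoplus_{j\in B^q_{b,b'}}\ \bigoplus_{k\in A_{n,n'}}P_{i,j,k},$$
where $A_{n,n'}$ is the Clebsch--Gordan set of $\mathfrak{sl}_2$ and $B^p_{a,a'}$ is its analogue for tilting modules. Each $P_{i,j,k}$ has an irreducible head. We find this head and all composition factors, and show that these data determine $P_{i,j,k}$ inside $\cO_c^0$. We then prove the conjecture of McRae and Sopin. For $t>0$ the bare decomposition could also be assembled from \cite{ms1,ms2,my3}; what is added there is the structure of the summands and the conjecture. For $t<0$ we use the rigidity theorem of \cite{m2}.

The idea is to measure a module $W$ by the limit $\rho(W)$ of the ratio of its character to that of $V_c$. We show that $\rho(W_1\bt W_2)\leq\rho(W_1)\rho(W_2)$. In the basic cases the irreducible quotients of a tensor product already attain this bound, which leaves almost no room for anything else.

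Section 2 collects the facts we quote and states the main results. Section 3 contains the criterion for intertwining operators and the bound for $\rho$. The tensor products are computed in Section 4, and projective objects are treated in Section 5. For the general theory of intertwining operators we refer to \cite{fhl,hlz}.

\section{Virasoro vertex operator algebras and their modules}

Fix $t\in\C^\times$ and $c=13-6t-6t^{-1}$. Let $M(c,h)$ be the Verma module of the Virasoro algebra and $L(c,h)$ its irreducible quotient. Put
$$\Delta(\lambda)=\frac{\lambda^2-(t-1)^2}{4t},\qquad h_{r,s}=\Delta(rt-s).$$
We use the theory of Feigin and Fuchs \cite{ff,ik}. For $r,s\geq1$ the module $M(c,h_{r,s})$ has a singular vector $v_{r,s}$ of level $rs$, in which $L_{-1}^{rs}$ has coefficient $1$. The maximal proper submodule of $M(c,h)$ is generated by the $v_{r,s}$ with $h_{r,s}=h$. Let $Q_{r,s}$ be the quotient of $M(c,h_{r,s})$ by the submodule generated by $v_{r,s}$. Thus $V_c=Q_{1,1}$. This algebra is simple unless $t=q/p$ with coprime $p,q\geq2$.

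Let $\cO_c$ be the category of finite length modules whose composition factors are among the $L(c,h_{r,s})$ with $r,s\geq1$. We write $W'$ for the contragredient of $W$ and $[W]$ for its class in the Grothendieck group. The modules $L(c,h)$ are self-contragredient.

\begin{proposition}\label{cat}
\begin{enumerate}
\item (\cite{cjory,hlz}) $\cO_c$ is the category of $C_1$-cofinite grading-restricted generalized $V_c$-modules. It is a braided tensor category with unit $V_c$, right exact product $\bt$ and twist $\theta=e^{2\pi\sqrt{-1}L_0}$, and it is closed under contragredients. The space $\Hom(W_1\bt W_2,W_3')$ is the space of (logarithmic) intertwining operators of type $\binom{W_3'}{W_1\,W_2}$, and it is naturally symmetric in $W_1,W_2,W_3$.
\item (\cite[Theorem 4.4, Example 4.6]{m2}) If $V_c$ is simple, then $\cO_c$ is rigid, with duals given by contragredients.
\item (\cite[Theorem 1.1]{ms1}) If $t=q/p$ with coprime $p,q\geq2$, then $Q_{2,1}$ is rigid and self-dual, and $[Q_{2,1}\bt Q_{np,b}]=[Q_{np-1,b}]+[Q_{np+1,b}]$ for $n\geq1$ and $1\leq b\leq q$.
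\end{enumerate}
\end{proposition}

Part (3) is stated in \cite{ms1} for Kac modules. These have the same characters as the $Q_{r,s}$, and they coincide with them for $(r,s)=(2,1)$ and $(np,b)$. If $R$ is rigid and self-dual, then the functor $R\bt-$ is exact and self-adjoint. By (1) it then satisfies $(R\bt W)'\cong R\bt W'$.

Except in Theorem \ref{num} and Proposition \ref{form}, we assume that
$$t=\eps q/p,\qquad \eps=\pm1,\qquad p,q\geq1\text{ coprime}.$$
Replacing $t$ by $t^{-1}$ preserves $c$ and exchanges $p$ with $q$, so every statement has a mirror image, which we use freely. For $1\leq a\leq p$, $1\leq b\leq q$ and $n\geq1$ put
$$r(a,n)=(n+\eps)p-\eps a,\qquad s(b,n)=(n+\eps)q-\eps b,$$
$$X_{a,b,n}=L(c,h_{r(a,n),b})=L(c,h_{a,s(b,n)}),\qquad X_n=X_{1,1,n}.$$
The lowest weight of $X_{a,b,n}$ is $\Delta(\lambda)$, where
\begin{equation}\label{lam}
p\lambda=(\eps n+1)pq-aq-bp.
\end{equation}
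If $\eps=1$, $1\leq a<p$ and $1\leq b<q$, we also put $X_{a,b,0}=L(c,h_{p-a,b})$. Then $X_{a,b,0}=X_{p-a,q-b,0}$. We call these modules \emph{minimal}. They exist only when $V_c$ is not simple, and they are then the irreducible modules of the rational vertex operator algebra $L(c,0)$ \cite{w}. Any other symbol $X_{a,b,n}$ denotes zero.

\begin{proposition}\label{ffs}
\begin{enumerate}
\item The $X_{a,b,n}$ with $n\geq1$ are pairwise non-isomorphic. Together with the minimal modules they exhaust the irreducible objects of $\cO_c$. The maximal submodule of the Verma module covering $X_{a,b,n}$, $n\geq1$, is generated by $v_{r(a,n),b}$ and $v_{a,s(b,n)}$.
\item For $1\leq a\leq p$, $1\leq b\leq q$ and $n\geq1$,
$$[Q_{r(a,n),b}]=[X_{a,b,n}]+[X_{p-a,b,n+\eps}],\qquad [Q_{a,b}]=[X_{a,b,1}]+[X_{p-a,b,0}].$$
\item Let $n\geq0$ and let $X\not\cong X_{a,b,n}$ be irreducible in $\cO_c$. If $\Ext^1(X_{a,b,n},X)\neq0$, then this space has dimension one, and either $X$ is one of $X_{p-a,b,n\pm1}$, $X_{a,q-b,n\pm1}$, or $(a,b)=(p,q)$ and $X=X_{p,q,n\pm2}$.
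\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) restate the embedding diagrams of Verma modules \cite[Chapters 5 and 6]{ik}. The same diagrams give the irreducible quotients in $\cO_c$ of the maximal submodule $J$ of the Verma module covering $X_{a,b,n}$. They are $X_{p-a,b,n+\eps}$ and $X_{a,q-b,n+\eps}$, or $X_{p,q,n+2\eps}$ when $(a,b)=(p,q)$, each occurring once.

Taking contragredients shows that $\Ext^1$ between irreducible modules is symmetric. So in (3) we may assume that $X$ has the larger lowest weight. A nonsplit extension is then a highest weight module, so $\Ext^1(X_{a,b,n},X)$ embeds in $\Hom(J,X)$.
\end{proof}

\begin{lemma}\label{self}
On a nonsplit self-extension of $L(c,h)$ the operator $L_0$ is not semisimple. There is no such extension if $L(c,h)$ is minimal, or is $X_{p,b,n}$ with $b<q$, or is $X_{p,q,1}$.
\end{lemma}

\begin{proof}
Let $W$ be a self-extension. If $L_0$ is semisimple on its lowest weight space, then $W$ is a sum of two highest weight modules. Each contains $L(c,h)$ only once, so $W$ splits. Hence a nonsplit $W$ is a quotient of the Verma module over $\C[\delta]/(\delta^2)$ with highest weight $h+\delta$. The kernel misses the lowest weight space, so it lies in the radical of the Shapovalov form.

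In the listed cases, exactly one pair $(r,s)$ with $h_{r,s}=h$ has the least product $rs$. For $X_{a,b,0}$ it is $(p-a,b)$ or $(a,q-b)$, and these products differ. In the other cases it is $(np,b)$. So the Kac determinant at level $rs$ has a simple zero at $h$. Let $d$ be the number of partitions of $rs$. The space of level $rs$ then has dimension $d-1$ in $L(c,h)$ and at least $2d-1$ in $W$, which is impossible.
\end{proof}

For positive integers $m,n$ set
$$I_m=\{-m+1,-m+3,\dots,m-1\},\qquad A_{m,n}=\{|m-n|+1,|m-n|+3,\dots,m+n-1\}.$$
Our first statement covers all irreducible highest weight modules. It follows quickly from results of Feigin--Fuchs and Li.

\begin{theorem}\label{num}
Let $t\in\C^\times$ and $h_j=\Delta(\lambda_j)$ with $\lambda_1,\lambda_2,\lambda_3\in\C$. Then
$$\cN^{L(c,h_3)}_{L(c,h_1),L(c,h_2)}\leq1.$$
Equality holds if and only if, for each permutation $(j,k,l)$ of $(1,2,3)$ and all $r,s\geq1$ with $h_j=h_{r,s}$, there are $u\in I_r$ and $w\in I_s$ with $h_l=\Delta(\lambda_k+ut+w)$.
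\end{theorem}

To describe the tensor products, put
$$B^p_{a,a'}=\{i\in A_{a,a'}\mid i\geq p\ \text{ or }\ 2p-i\notin A_{a,a'}\},$$
and write $\bar\imath=\min(i,2p-i)$ and $\bar\jmath=\min(j,2q-j)$. For $n\geq1$ define
\begin{align*}
\alpha[X_{a,b,n}]&=2[X_{a,b,n}]+[X_{p-a,b,n-1}]+[X_{p-a,b,n+1}]\qquad(a<p),\\
\beta[X_{a,b,n}]&=2[X_{a,b,n}]+[X_{a,q-b,n-1}]+[X_{a,q-b,n+1}]\qquad(b<q).
\end{align*}
We let $\alpha$ and $\beta$ vanish on minimal classes and extend them linearly. Our main theorem reads as follows.

\begin{theorem}\label{main}
There are modules $P_{i,j,k}$ in $\cO_c$, for $1\leq i<2p$, $1\leq j<2q$ and $k\geq1$, with the following properties.
\begin{enumerate}
\item For $n,n'\geq1$,
$$X_{a,b,n}\bt X_{a',b',n'}\cong\bigoplus_{i\in B^p_{a,a'}}\ \bigoplus_{j\in B^q_{b,b'}}\ \bigoplus_{k\in A_{n,n'}}P_{i,j,k}.$$
\item If $i\leq p$ and $j\leq q$, then $P_{i,j,1}\cong Q_{i,j}'$, and $P_{i,j,k}\cong X_{i,j,k}$ for $k\geq2$.
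\item In all other cases $P_{i,j,k}$ is self-contragredient, and its head and socle are both $X=X_{\bar\imath,\bar\jmath,k}$. Its class is $\alpha[X]$ if only $i>p$, is $\beta[X]$ if only $j>q$, and is $\alpha\beta[X]$ if both hold.
\end{enumerate}
Moreover, $L\bt X_{a,b,n}=0$ for $L$ minimal and $n\geq1$. The product of two minimal modules is their product in the minimal model.
\end{theorem}

In case (2) the head of $P_{i,j,k}$ is also $X_{i,j,k}$. The map $i\mapsto\bar\imath$ is a bijection from $B^p_{a,a'}$ onto $A_{a,a'}\cap[1,p]$. So taking heads gives a closed form for the fusion rules.

\begin{corollary}\label{closed}
Let $n_1,n_2,n_3\geq1$. The fusion rule $\cN^{X_{a_3,b_3,n_3}}_{X_{a_1,b_1,n_1},X_{a_2,b_2,n_2}}$ is $1$ if $a_3\in A_{a_1,a_2}$, $b_3\in A_{b_1,b_2}$ and $n_3\in A_{n_1,n_2}$. It is $0$ otherwise.
\end{corollary}

\begin{remark}
For $t=q$ we have $X_{1,s,i}=L(c,h_{i,s})$, and Corollary \ref{closed} is the main theorem of \cite{lin}, provided that the index $s\in A_{s_1,s_2}$ there is restricted to $s\leq q$. The restriction is necessary. For $q=2$ we have $h_{2,3}=0$, but there is no nonzero intertwining operator from $L(c,h_{1,2})$ and $L(c,h_{2,2})$ to the vacuum module, since these two modules are not contragredient to each other.
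\end{remark}

\section{Frenkel--Zhu's formula and an upper bound}

Let $M_j=M(c,h_j)$ with $h_j=\Delta(\lambda_j)$, and let $v_j$ be its highest weight vector. We regard an intertwining operator $\cY$ of type $\binom{M_3'}{M_1\,M_2}$ as the trilinear form $F(w_1,w_2,w_3)=\langle\cY(w_1,1)w_2,w_3\rangle$.

\begin{proposition}\label{form}
There is exactly one such form with $F(v_1,v_2,v_3)=1$, and it spans the space of all of them. Let $(j,k,l)$ be a permutation of $(1,2,3)$ and let $h_j=h_{r,s}$. Then $F$ descends from $M_j$ to $Q_{r,s}$ if and only if
\begin{equation}\label{poly}
\prod_{u\in I_r}\prod_{w\in I_s}\bigl(h_l-\Delta(\lambda_k+ut+w)\bigr)=0.
\end{equation}
\end{proposition}

\begin{proof}
By Li's form of Frenkel--Zhu's formula \cite[Theorem 2.11]{li}, the space in question is dual to $\C_{h_3}\otimes_{A(V_c)}A(M_1)\otimes_{A(V_c)}\C_{h_2}$. Here $A(V_c)=\C[x]$ and $A(M_1)=\C[x,y]$, with $v_1$ representing $1$. This gives the first claim.

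By the symmetries of intertwining operators \cite{fhl} we may take $(j,k,l)=(1,2,3)$. The vector $v_{r,s}$ generates a Verma module. By the first claim applied to that module, $F$ vanishes on it if and only if $F(v_{r,s},v_2,v_3)=0$. The projection formula of Feigin and Fuchs says that this number is, up to sign, the left side of \eqref{poly}; see \cite[\S9.3]{ik} or \cite{fz2}.
\end{proof}

Intertwining operators among the $L(c,h_j)$ are exactly the forms $F$ which vanish on the three maximal submodules. So Theorem \ref{num} follows.

Call a triple $(m_1,m_2,m_3)$ \emph{admissible} if $m_3\in A_{m_1,m_2}$. Equivalently, $m_l-m_k\in I_{m_j}$ for all permutations $(j,k,l)$. Suppose that $h_j=h_{r_j,s_j}$ and that both triples $(r_j)$ and $(s_j)$ are admissible. Then \eqref{poly} holds for each $j$, so $F$ kills the three submodules generated by the $v_{r_j,s_j}$.

\begin{lemma}\label{low}
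Put $E=Q_{2,1}$ and let $m,n\geq1$.
\begin{enumerate}
\item $X_k$ is a quotient of $X_m\bt X_n$ for every $k\in A_{m,n}$.
\item If $a'=a\pm1$ and $1\leq a,a'\leq p$, then $X_{a',b,n}$ is a quotient of $E\bt X_{a,b,n}$.
\item If $L(c,\Delta(\lambda'))$ is a quotient of $E\bt L(c,\Delta(\lambda))$, then $\pm\lambda'=\lambda\pm t$ for some choice of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the triple $(r(1,m),r(1,n),r(1,k))$ is admissible, because its sum is odd and $r(1,n)-1\geq p(n-1)$ for all $n$. The same holds with $s$ in place of $r$. Apply the preceding remark once to the pairs $(r(1,\cdot),1)$ and once to the pairs $(1,s(1,\cdot))$. By Proposition \ref{ffs}(1), $F$ kills all three maximal submodules.

For (2), apply the remark to the pairs $(2,1)$, $(r(a,n),b)$, $(r(a',n),b)$, and then to the pairs $(2,1)$, $(a,s(b,n))$, $(a',s(b,n))$. Part (3) is \eqref{poly} for $(r,s)=(2,1)$.
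\end{proof}

We turn to the upper bound. Let $\mathfrak n=\bigoplus_{k\geq2}\C L_{-k}$ and $U=U(\mathfrak n)$. The algebra $U$ is a graded domain with Hilbert series $\varphi(x)=\prod_{k\geq2}(1-x^k)^{-1}$. Each $Q_{r,s}$ is generated over $U$ by $rs$ vectors, so each $W$ in $\cO_c$ is finitely generated over $U$. Since $t$ is rational, the generalized $L_0$-eigenspaces $W_{[h]}$ have real weights $h$. For $0<x<1$ put $\ch W=\sum_h(\dim W_{[h]})x^h$.

\begin{lemma}\label{rank}
The limit $\rho(W)=\lim_{x\to1^-}\ch W/\varphi(x)$ exists. It equals the largest number of homogeneous vectors of $W$ which are linearly independent over $U$.
\end{lemma}

\begin{proof}
If $y_1,\dots,y_m$ are independent, of weights $d_1,\dots,d_m$, then $\ch W\geq\varphi(x)\sum_jx^{d_j}$. In particular $m$ is at most the number of generators of $W$. Suppose the family is maximal. Then each homogeneous generator of $W/\sum Uy_j$, of weight $d$ say, is killed by a nonzero element of $U$ of some degree $e$. The submodule it generates has character at most $x^d(1-x^e)\varphi(x)$. Now let $x\to1$.
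\end{proof}

We call $\rho(W)$ the \emph{rank} of $W$. It is additive on exact sequences. The next result is modelled on the bound of Nahm \cite{na} and Miyamoto \cite{miy} for the number of generators of a tensor product. That number is not additive, which is why we need the rank.

\begin{proposition}\label{bound}
For all $W_1,W_2$ in $\cO_c$ we have $\rho(W_1\bt W_2)\leq\rho(W_1)\rho(W_2)$.
\end{proposition}

\begin{proof}
Let $Z=W_1\bt W_2$, with universal intertwining operator $\cY$. Define $\Gamma:W_1\otimes W_2\to\overline Z=\prod_hZ_{[h]}$ by $\Gamma(w_1\otimes w_2)=\cY(w_1,1)w_2$. Let $g(z)$ be a rational function with poles only at $0,1,\infty$. Expand $g$ at each of these points, and replace $z^{n+1}$, $(z-1)^{n+1}$ and $z^{n+1}$ respectively by $L_n$. Call the resulting operators $g_0,g_1,g_\infty$. The Jacobi identity gives
\begin{equation}\label{ward}
g_\infty\Gamma(w)=\Gamma(\tilde gw),\qquad\text{where }\tilde g=g_1\otimes1+1\otimes g_0.
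\end{equation}

Taking $g=z$ shows that the image of $\Gamma$ is stable under $L_0$. So its annihilator in $Z'$ is graded. The annihilator is therefore zero, because the homogeneous components of the vectors $\Gamma(w)$ span $Z$. Hence the image of $\Gamma$ projects onto every finite sum of weight spaces.

Let $m=\rho(Z)$ and choose homogeneous $y_1,\dots,y_m\in Z$ which are independent over $U$. Choose $w_j\in W_1\otimes W_2$ such that $\Gamma(w_j)$ is $y_j$ plus terms of higher weight. The product $\widehat U$ of the homogeneous components of $U$ acts on $\overline Z$. Looking at terms of lowest weight, we see that the $\Gamma(w_j)$ are independent over $\widehat U$.

List the functions $z^{-k}$ and $(z-1)^{-k}$, $k\geq1$, as $g^1,g^2,\dots$, and give these two functions the degree $k+1$. The elements $g^i_\infty$ lie in $\prod_{k\geq2}\C L_{-k}$ and are linearly independent. Any finite number of them stay independent in the Lie algebra $\mathfrak n/\bigoplus_{k>N}\C L_{-k}$ for large $N$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in the $g^i_\infty$ are thus linearly independent in $\widehat U$. By \eqref{ward}, the vectors
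$$\tilde g^{i_1}\cdots\tilde g^{i_l}w_j\qquad(l\geq0,\ i_1\leq\dots\leq i_l,\ 1\leq j\leq m)$$
are linearly independent in $W_1\otimes W_2$.

The operator $\tilde g^i$ raises the total weight by at most $\deg g^i$, since a function which is regular at a point contributes there only $L_n$ with $n\geq-1$. Let $d$ bound the weights occurring in the $w_j$. For every real $N$ we obtain
$$m\cdot\#\{\text{ordered monomials of degree}\leq N-d\}\leq\dim(W_1\otimes W_2)_{\leq N}.$$
The ordered monomials have generating function $\varphi(x)^2$. Multiplying by $x^N$ and integrating over $N$ gives $m\,x^d\varphi(x)^2\leq\ch W_1\ch W_2$. Now let $x\to1$.
\end{proof}

\begin{lemma}\label{min}
\begin{enumerate}
\item $\rho(Q_{r,s})=rs$, and $\rho(X_{a,b,n})=abn$ for all $n\geq0$.
\item A module of rank zero is a direct sum of minimal modules.
\item Let $L$ be minimal and $X=X_{a,b,n}$ with $n\geq1$. Then $L\bt X=0$, and $\Hom(X\bt W,L)=0$ for every $W$ in $\cO_c$.
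\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ch Q_{r,s}=x^{h_{r,s}}\varphi(x)(1-x^{rs})/(1-x)$, so $\rho(Q_{r,s})=rs$. If $V_c$ is not simple, then $L(c,0)$ is a proper quotient of $V_c\cong U$ and has rank zero. Every minimal $L$ is a quotient of $L(c,0)\bt L$, so $\rho(L)=0$ by Proposition \ref{bound}. The remaining ranks follow from Proposition \ref{ffs}(2) by induction on $n$, because $r(a,n)=an+(p-a)(n+\eps)$.

Part (2) follows from (1), Proposition \ref{ffs}(3) and Lemma \ref{self}.

For (3), the product of $L$ with any module has rank zero, so it is a sum of minimal modules. For minimal $\tilde L$ we get $\Hom(L\bt X,\tilde L)\cong\Hom(L\bt\tilde L,X)=0$. Hence $L\bt X=0$, and then $\Hom(X\bt W,L)\cong\Hom(X\bt L,W')=0$.
\end{proof}

In particular the product of two minimal modules is a direct sum of minimal modules. Its multiplicities are the fusion rules found in \cite{w}. This proves the last two assertions of Theorem \ref{main}.

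\section{Construction of the tensor products}

We prove the rest of Theorem \ref{main} in six steps. When $V_c$ is not simple, the results of Steps 1--3 are due to McRae and Sopin \cite{ms1,ms2}. The use of tilting modules in Step 4 follows \cite{os,gn,my3}. Put $Y_1=V_c'$ and $Y_k=X_k$ for $k\geq2$.

\medskip
\textbf{Step 1}. We show that
\begin{equation}\label{XX}
X_m\bt X_n\cong\bigoplus_{k\in A_{m,n}}Y_k.
\end{equation}
By Lemma \ref{low}(1), $Z=X_m\bt X_n$ maps onto $\bigoplus_{k\in A_{m,n}}X_k$, which has rank $mn$. By Proposition \ref{bound} the kernel $K$ has rank zero, so it is a sum of minimal modules. If $V_c$ is simple, we are done.

Otherwise let $L$ be minimal. Since $\Hom(Z,L)=0$, the space $\Hom(K,L)$ embeds in $\bigoplus_k\Ext^1(X_k,L)$. By Proposition \ref{ffs}(3), the only nonzero term has $k=1$ and $L=L(c,0)$, and it has dimension one. So $K=0$ if $m\neq n$, and $K$ has length at most one if $m=n$.

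Let $m=n$. Then $\Hom(Z,V_c')\cong\Hom(X_n,X_n')\neq0$. A nonzero map $Z\to V_c'$ is onto, because the only proper nonzero submodule of $V_c'$ is minimal. The resulting map $Z\to\bigoplus Y_k$ is onto, since the heads $X_k$ of the $Y_k$ are distinct. Comparing lengths gives \eqref{XX}.

\medskip
\textbf{Step 2}. In Steps 2--4 we assume $p\geq2$. The module $E=Q_{2,1}$ is rigid and self-dual by Proposition \ref{cat}; note that it is irreducible when $V_c$ is simple. We show that
\begin{equation}\label{EX}
E\bt X_{a,b,n}\cong X_{a-1,b,n}\oplus X_{a+1,b,n}\qquad(1\leq a<p,\ n\geq0).
\end{equation}
Let $n\geq1$. The left side maps onto the right side by Lemma \ref{low}(2), and the kernel has rank zero by Proposition \ref{bound}. The left side is self-contragredient and has no minimal quotient. So it has no minimal submodule, and the kernel vanishes.

Let $n=0$. By Proposition \ref{ffs}(2) and Lemma \ref{min}(3) we may replace $E$ by its quotient $X_{p-2,1,0}$. This is $L(c,h_{2,1})$ if $p>2$ and zero if $p=2$. So \eqref{EX} is a fusion rule of the minimal model \cite{w}.

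\medskip
\textbf{Step 3}. Let $Z=E\bt X_{p,b,n}$ with $n\geq1$. We show that
\begin{equation}\label{EW}
Z\text{ has head }X_{p-1,b,n},\qquad [Z]=\alpha[X_{p-1,b,n}].
\end{equation}
For irreducible $X$ we have $\Hom(Z,X)\cong\Hom(X_{p,b,n},E\bt X)$. If $X$ has first index less than $p$, then by \eqref{EX} this space is $\C$ for $X=X_{p-1,b,n}$ and zero otherwise. If $X$ has first index $p$, it is zero by Lemma \ref{low}(3): both parameters $\lambda,\lambda'$ are integers by \eqref{lam}, while $t$ is not. This gives the head.

If $V_c$ is not simple, the class of $Z$ is given by Propositions \ref{cat}(3) and \ref{ffs}(2). Assume that $V_c$ is simple, and let $n'=n\pm1\geq1$. There is a module $W$ of length two with head $X_{p-1,b,n}$ and socle $X_{1,b,n'}$. Indeed, take $W=Q_{np+\eps,b}$ for $n'=n+\eps$, and $W=Q'_{np-\eps,b}$ for $n'=n-\eps$.

By \eqref{EX}, the composition factors of $E\bt W$ are $X_{p,b,n}$, $X_{p-2,b,n}$ and $X_{2,b,n'}$. By Proposition \ref{ffs}(3) the first has no extensions with the other two; for $p=2$ we use that $q$ is odd, so that $b\neq q-b$. Thus $X_{p,b,n}$ is a direct summand of $E\bt W$, and $\Hom(Z,W)\neq0$. A nonzero map $Z\to W$ is onto, because $X_{1,b,n'}$ is not a quotient of $Z$.

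So $X_{1,b,n+1}$ is a composition factor of $Z$, and so is $X_{1,b,n-1}$ if $n\geq2$. Now $Z$ is reducible and self-contragredient with irreducible head, so its head and socle give two copies of $X_{p-1,b,n}$. The factors found so far have total rank $2pbn$. By Proposition \ref{bound} there are no others, and \eqref{EW} follows.

Since $E\bt-$ is exact, \eqref{EX} and \eqref{EW} also give
\begin{equation}\label{Erank}
\rho(E\bt W)=2\rho(W)\qquad\text{for all }W\text{ in }\cO_c.
\end{equation}

\medskip
\textbf{Step 4}. Write the composite of the coevaluation and the evaluation of $E$ as the scalar $-\zeta-\zeta^{-1}$. The category of tilting modules for $U_\zeta(\mathfrak{sl}_2)$ is the additive idempotent completion of the Temperley--Lieb category. So there is a monoidal functor $\Phi$ from it to $\cO_c$ which sends the standard module, with its duality maps, to $E$ \cite{os}.

We recall the facts needed about tilting modules. Let $T(i)$ be the indecomposable one of highest weight $i-1$, and let $\chi_i$ be the Weyl character of dimension $i$. Let $\ell$ be the order of $\zeta^2$, with $\ell=\infty$ if $\zeta^2=1$. Tilting modules are self-dual and are determined by their characters. For $i\leq\ell$ the module $T(i)$ is irreducible with character $\chi_i$. For $\ell<i<2\ell$ it has character $\chi_i+\chi_{2\ell-i}$. In particular $T(2)\otimes T(\ell)\cong T(\ell+1)$.

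Put $T_i=\Phi(T(i))$. By induction, \eqref{EX} and the Krull--Schmidt theorem,
\begin{equation}\label{TX}
T_a\bt X_{1,b,n}\cong X_{a,b,n}\qquad(1\leq a\leq\min(\ell,p),\ n\geq0).
\end{equation}

We claim that $\ell=p$. If $\ell>p$, then $T(p-1)$ is a summand of $T(2)\otimes T(p)$. So $X_{p-1,1,1}$ is a summand of $E\bt X_{p,1,1}$, contrary to \eqref{EW}.

Suppose that $\ell<p$. The inclusion and the projection of the summand $T(\ell)$ of $T(2)\otimes T(\ell-1)$ correspond by adjunction to maps
$$f:T(2)\otimes T(\ell)\to T(\ell-1),\qquad g:T(\ell-1)\to T(2)\otimes T(\ell).$$
We have $fg=0$, because $T(\ell+1)$ is indecomposable. Apply the functor $\Phi(-)\bt X_1$. The inclusion and the projection stay nonzero by \eqref{TX}, so $f$ and $g$ stay nonzero. They become maps between $X_{\ell-1,1,1}$ and $X_{\ell-1,1,1}\oplus X_{\ell+1,1,1}$, so their composite is nonzero. This contradiction proves the claim.

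Comparing characters now gives
\begin{equation}\label{TT}
T_a\bt T_{a'}\cong\bigoplus_{i\in B^p_{a,a'}}T_i\qquad(1\leq a,a'\leq p).
\end{equation}
In particular $T_i$ is a summand of $T_p\bt T_{i-p+1}$ for $p\leq i<2p$. By \eqref{TX} with $n=0$, the module $T_p$ kills every minimal module. Hence so does $T_i$ for $p\leq i<2p$.

Finally we have
\begin{equation}\label{Tclass}
[T_{2p-a}\bt X_{1,b,n}]=\alpha[X_{a,b,n}]\qquad(1\leq a<p,\ n\geq1).
\end{equation}
For $a=p-1$ this is \eqref{EW}. Give both sides the value $2[X_{p,b,n}]$ at $a=p$. Then both satisfy the recursion $E\bt\psi_a=\psi_{a-1}+\psi_{a+1}$ for $1<a<p$. For the left side this follows from the characters of the $T(i)$, and for the right side from \eqref{EX}. So \eqref{Tclass} follows by descending induction.

If $p=1$ we only define $T_1=V_c$. The mirror construction, starting from $Q_{1,2}$, gives rigid self-dual modules $\tilde T_j$ for $1\leq j<2q$.

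\medskip
\textbf{Step 5}. Define
$$P_{i,j,k}=T_i\bt\tilde T_j\bt Y_k.$$
By \eqref{TX} and its mirror image, $X_{a,b,n}\cong T_a\bt\tilde T_b\bt X_n$. So \eqref{XX} and \eqref{TT} give part (1) of Theorem \ref{main}.

If $k\geq2$ or $V_c$ is simple, then $Y_k=X_k$. Otherwise $Y_1$ is an extension of $X_1$ by $L(c,0)$, and $L(c,0)$ is killed by $T_i\bt\tilde T_j$ if $i\geq p$ or $j\geq q$. In all these cases
\begin{equation}\label{PX}
P_{i,j,k}\cong T_i\bt\tilde T_j\bt X_k.
\end{equation}
This gives part (2), except when $V_c$ is not simple, $k=1$, $i<p$ and $j<q$.

In that case \eqref{EX} gives $T_i\bt\tilde T_j\bt L(c,0)\cong L(c,h_{i,j})$. So $P_{i,j,1}$ is an extension of $X_{i,j,1}$ by $L(c,h_{i,j})$. It is isomorphic to $X_{i,j,1}\bt X_1$, which has no minimal quotient, so the extension is nonsplit. By Proposition \ref{ffs}(2) and (3) it is $Q'_{i,j}$.

In the situation of part (3), \eqref{PX} shows that $P_{i,j,k}$ is self-contragredient and has no minimal quotient. Its class follows from \eqref{TX}, \eqref{Tclass} and their mirror images, since $T_i$ kills minimal modules for $i>p$.

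\medskip
\textbf{Step 6}. It remains to find the head of $P=P_{i,j,k}$ when $i>p$ or $j>q$. By symmetry assume $i>p$. Put $j_0=\min(j,q)$ and
$$R=T_{i-p+1}\bt\tilde T_{j-j_0+1},\qquad S=X_{p,j_0,k}.$$
By \eqref{TT} and \eqref{PX}, $P$ is a direct summand of $R\bt S$. For $X=X_{a,b,n}$ with $n\geq1$ we obtain
$$\dim\Hom(P,X)\leq\dim\Hom(S,R\bt X)\leq[R\bt X:S].$$
Now $R\bt X$ is the direct sum of the modules $T_u\bt\tilde T_w\bt X_n$ with $u\in B^p_{i-p+1,a}$ and $w\in B^q_{j-j_0+1,b}$. We know the classes of these modules. A composition factor with first index $p$ occurs only for $u=p$, and this requires $a\equiv i\pmod2$. Likewise a factor with second index $q$ occurs only for $w=q$.

If $j\leq q$, then $w=b$, and the only possible factor with first index $p$ is one copy of $X_{p,b,n}$. If $j>q$, then $S=X_{p,q,k}$ can only come from $(u,w)=(p,q)$, and this summand is $X_{p,q,n}$. In both cases $[R\bt X:S]\leq1$, and equality forces
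$$n=k,\qquad a\equiv i,\qquad b\equiv j\pmod 2.$$

A quotient of $P$ is a composition factor of $P$. The factors with last index $k$ are $X_{\bar\imath,\bar\jmath,k}$ and, if $j>q$, also $X_{p-\bar\imath,q-\bar\jmath,k}$. The second satisfies the congruences only if $p$ and $q$ are both even, which is excluded. So the head of $P$ is $X_{\bar\imath,\bar\jmath,k}$. The socle is the same, because $P\cong P'$. This completes the proof of Theorem \ref{main}.

\section{Further extension: projective objects}

Let $\cO_c^0$ be the full subcategory of those $W$ in $\cO_c$ whose double braiding with $X_k$ is the identity for all odd $k\geq3$. By the balancing equation, this means that $\theta_{X_k\bt W}=\theta_{X_k}\bt\theta_W$.

For positive integers $t$ this category was introduced in \cite{my1}, where it was shown to have enough projectives. For $t=q/p$ with $p,q\geq2$, the triplet algebra $W_{p,q}$ is the direct sum of $V_c$ and of $k$ copies of $X_k$ for each odd $k\geq3$. A module induces to an untwisted $W_{p,q}$-module exactly when its double braiding with $W_{p,q}$ is trivial \cite[Proposition 2.65]{ckm}. So $\cO_c^0$ is the category of \cite{ms2}, and part (2) below contains the conjecture made there.

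\begin{theorem}\label{proj}
Let $t$ be any nonzero rational number.
\begin{enumerate}
\item For $n\geq1$, the module $P_{2p-a,2q-b,n}$ is both the projective cover and the injective hull of $X_{a,b,n}$ in $\cO_c^0$.
\item The category $\cO_c^0$ has enough projective objects.
\item Each $P_{i,j,k}$ is, up to isomorphism, the only object of $\cO_c^0$ with its head and its class in the Grothendieck group.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{closure}
$\cO_c^0$ is closed under direct sums, tensor products, subquotients and contragredients. It contains the irreducible objects of $\cO_c$ and all $T_i$, $\tilde T_j$ and $P_{i,j,k}$.
\end{lemma}

\begin{proof}
Closure under sums, products and quotients follows from the hexagon axiom, naturality and right exactness. Closure under contragredients is formal when $\cO_c$ is rigid. When $V_c$ is not simple, it is proved in \cite{ms2}. Closure under submodules follows by duality.

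Let $k\geq3$ be odd. By \eqref{lam}, the lowest weights of $X_n$ and $X_{n+2}$ differ by an integer. As $X_1\subseteq V_c$, we get $\theta_{X_k}=1$, and \eqref{XX} shows that $X_n$ lies in $\cO_c^0$. If $p\geq2$, then $E\bt X_k\cong L(c,h_{2,s})$ with $s=s(1,k)$ odd. Since $h_{2,s}-h_{1,s}-h_{2,1}=(1-s)/2$ is an integer, $E$ lies in $\cO_c^0$. The $T_i$ are summands of powers of $E$, and the $\tilde T_j$ are handled in the same way. Minimal modules are killed by $X_k$. The remaining modules are products of those already treated and $V_c'$.
\end{proof}

Put $S_n=X_{p,q,n}$. Let $\cS$ be the category of objects of $\cO_c^0$ whose composition factors are all of this form.

\begin{proposition}\label{semi}
The category $\cS$ is semisimple.
\end{proposition}

\begin{proof}
Theorem \ref{main} gives $X_m\bt S_n\cong\bigoplus_{k\in A_{m,n}}S_k$. By right exactness, $X_m\bt-$ preserves $\cS$. We claim that it is exact on $\cS$. This is clear if $\cO_c$ is rigid, so assume that $V_c$ is not simple.

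By \eqref{EX}, \eqref{EW} and induction on $m$, the module $X_m$ is a composition factor of some power $Z$ of $E$. Let $Z_1,Z_2,\dots$ be all the composition factors of $Z$. By \eqref{Erank}, right exactness and Proposition \ref{bound},
$$\rho(Z)\rho(W)=\rho(Z\bt W)\leq\sum_i\rho(Z_i\bt W)\leq\sum_i\rho(Z_i)\rho(W)=\rho(Z)\rho(W).$$
Hence $\rho(X_m\bt W)=m\rho(W)$ for all $W$. So if $X_m\bt-$ is applied to an injection in $\cS$, the kernel has rank zero. This kernel lies in $\cS$, so it vanishes. The claim follows.

By Proposition \ref{cat}(1), the functor $X_m\bt-$ has the right adjoint $W\mapsto(X_m\bt W')'$. By Lemma \ref{closure} this adjoint is also an exact functor on $\cS$. The two functors agree on irreducible objects, up to isomorphism. Therefore
\begin{equation}\label{ext}
\Ext^1_\cS(S_m,S_n)\cong\Ext^1_\cS(X_m\bt S_1,S_n)\cong\bigoplus_{k\in A_{m,n}}\Ext^1_\cS(S_1,S_k).
\end{equation}
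By Proposition \ref{ffs}(3) and Lemma \ref{self}, only $k=3$ can contribute. Suppose that $\cS$ is not semisimple. Then $\Ext^1_\cS(S_1,S_3)\neq0$, and \eqref{ext} with $m=n=3$ yields a nonsplit self-extension $W$ of $S_3$ in $\cS$.

Let $D$ denote the nilpotent part of $L_0$, which is an endomorphism of every module. By Lemma \ref{self}, $D_W$ induces an isomorphism from the quotient $S_3$ of $W$ to the submodule $S_3$. Since $W$ lies in $\cO_c^0$, we have $\theta_{X_3\bt W}=1\bt\theta_W$. Taking logarithms of the unipotent parts gives $D_{X_3\bt W}=1\bt D_W$.

By exactness, $X_3\bt W$ is an extension of $S_1\oplus S_3\oplus S_5$ by itself, and $D$ induces an isomorphism from the quotient to the submodule. Take the preimage of $S_1$ and divide it by $S_3\oplus S_5$. The result is a self-extension of $S_1$ on which $D\neq0$. This contradicts Lemma \ref{self}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
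(1) By Proposition \ref{ffs}(3), $S_n$ has no extensions with irreducible modules outside $\cS$. So Proposition \ref{semi} shows that $S_n$ is projective and injective in $\cO_c^0$. The module $R=T_{p-a+1}\bt\tilde T_{q-b+1}$ lies in $\cO^0_c$, and $R\bt-$ is exact and self-adjoint. Hence $R\bt S_n$ is projective and injective. So is its summand $P_{2p-a,2q-b,n}$, whose head and socle are $X_{a,b,n}$.

(2) It remains to cover a minimal module $L$. Let $W$ be any object of $\cO_c^0$ with head $L$. We first bound the length of $W$.

Let $X$ be a non-minimal irreducible module, and let $P_X$ be its injective hull from (1). Then
$$[W:X]=\dim\Hom(W,P_X)\leq[P_X:L],$$
where the inequality holds because the head of $W$ is $L$. By Theorem \ref{main}, $[P_X:L]=0$ when the last index of $X$ exceeds $2$. So $W$ has at most $N$ non-minimal composition factors, where $N=\sum_X[P_X:L]$ is finite and independent of $W$.

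Now let $W_i=\rad^iW/\rad^{i+1}W$. For minimal $\tilde L$, the space $\Hom(W_{i+1},\tilde L)$ embeds in $\Ext^1(W_i,\tilde L)$. By Proposition \ref{ffs}(3) and Lemma \ref{self}, the sum of $\dim\Ext^1(X,\tilde L)$ over all minimal $\tilde L$ is zero for minimal $X$, and at most one for the other irreducible $X$. So $\rad W$ has at most $N$ minimal factors, and $W$ has length at most $2N+1$.

Choose $W$ of maximal length. A nonsplit extension of $W$ by an irreducible module in $\cO_c^0$ would again have head $L$, and would be longer. So all such extensions split, and $W$ is projective in $\cO_c^0$.

(3) Let $W$ have the same head and class as $P=P_{i,j,k}$. If $i\leq p$ and $j\leq q$, then $W\cong P$ by Proposition \ref{ffs}(3). In the other cases it suffices to show that $\Ext^1_{\cO_c^0}(P,X)=0$ for every composition factor $X$ of $P$. For then the map from $P$ to the head of $W$ lifts to a surjection $P\to W$, which is bijective because the lengths agree.

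If $i\geq p$ and $j\geq q$, the vanishing follows from (1). By symmetry we are left with $i>p$ and $j<q$. Let $R$ and $S=X_{p,j,k}$ be as in Step 6. Then $\Ext^1(P,X)$ is a summand of $\Ext^1(S,R\bt X)$. By Proposition \ref{ffs}(3) and Lemma \ref{self}, the only irreducible modules having extensions with $S$ are $X_{p,q-j,k\pm1}$.

Suppose that one of them occurs in $R\bt X$. Then $X$ is not minimal, so $X=X_{a,j,n}$ with $n\geq1$. By Step 6 we have $j=q-j$, $n=k\pm1$ and $a\equiv i\pmod2$. The factors of $P$ with $n=k\pm1$ have $a=p-\bar\imath$. So $p$ and $q$ are both even, a contradiction.
\end{proof}

\begin{remark}
The projective cover of a minimal module is obtained above by a maximality argument. We have not determined its radical filtration.
\end{remark}

\end{document}
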